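\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{extthm}{Extension Theorem}
\newtheorem*{divthm}{Non-Convergence Theorem}
\newtheorem*{hierthm}{Hierarchy Theorem}
\newtheorem*{intlem}{Interpolation Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{conven}{Conventions}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\LY}{\mathrm{LY}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

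\begin{document}

\title{Crossing Symmetry and Multiple Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Full vertex operator algebras describe two-dimensional conformal field theories through the crossing symmetry of their four-point functions. According to the bootstrap hypothesis, all correlation functions on the sphere then exist. We show that without positivity this is false:
For central charge $c\geq 2$, any discrete spectrum with a twist gap and any structure constants can be completed to a solution of all crossing equations by adding heavy primary fields;
the completion can be chosen such that a five-point function diverges everywhere;
for each $n\geq 5$ there is a theory that has all correlation functions of fewer than $n$ points but not all of $n$ points.
These theories are simple and are direct sums of unitary Virasoro modules.
\end{abstract}

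\maketitle

\section{Introduction}
\label{S:intro}

The conformal bootstrap \cite{FGG,Po,BPZ} describes a conformal field theory by the weights and structure constants of its primary fields. These data determine the operator product expansion (OPE), and iterated OPEs give a series for every correlation function. The data are required to be crossing symmetric: the three OPEs of any four-point function converge and agree. The {\it bootstrap hypothesis} says that on the sphere nothing else is needed. It is used for unitary and non-unitary theories alike, see e.g.~\cite{Ri}.

Moriwaki \cite{Mo1,Mo2} built crossing symmetry into the definition of a full vertex operator algebra (full VOA). This makes the hypothesis a mathematical question. He proved it for four points \cite{Mo1}, and for any number of points if the algebra is locally $C_1$-cofinite \cite{Mo3}. Rational theories had been treated by Huang and Kong \cite{HK}. Local $C_1$-cofiniteness is also assumed in the proof of the Osterwalder--Schrader axioms in \cite{AMT}. It excludes theories with $c>1$ and only Virasoro symmetry, and to our knowledge the general case was open. We show that the hypothesis is false.

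We take the notion of multiple locality from Rosellen's work \cite{Ro} on the OPE-algebras of Kapustin and Orlov \cite{KO}. He splits an OPE into independent sectors according to their exponents, reads the coefficients of each sector as new fields, and adjoins these fields until the collection closes. His version of Dong's lemma shows that the new fields are local, provided the given ones are {\it multiply} local. Our first construction resembles this procedure, without the proviso. At each stage we adjoin one space of primary fields for each exponent, and at a later stage we make the new fields local by hand. There is room for this because a combination of powers $|x|^t$ with nearby exponents can be small as a function although its coefficients are large.

In sections \ref{S:voa} and \ref{S:cross} we recall full VOAs and reduce their axioms to equations for primary fields. In section \ref{S:int} we construct four-point functions with prescribed light terms. For a single four-point function this problem was approached by Maloney, Maxfield, and Ng \cite{MMN} by summing over channels. We use the methods of Runge and Mittag-Leffler instead. They keep the spectrum discrete and create no new currents.

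In section \ref{S:ext} we prove the extension theorem. For $c\geq 2$, any discrete set of weights with a twist gap, together with arbitrary structure constants, is part of a full VOA whose chiral algebra is the Virasoro algebra. The added fields can be taken heavier than any bound. Thus crossing symmetry alone does not restrict the light data at all. We then show that the added fields can be chosen such that a five-point function diverges at every point. The light data may still be real, so positivity up to a finite dimension does not save the hypothesis.

In section \ref{S:hier} we prove that no finite number of points suffices. For each $r\geq 2$ we construct a full VOA in which products of $r$ fields are local and products of $r+1$ fields are not. These examples have rational weights and a convergent partition function. They are made from the Lee--Yang model and the torus algebras of \cite{KO} by a large $N$ limit of symmetric powers. For vertex algebras, such limits are studied by Gem\"unden and Keller \cite{GK}.

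In all our examples the vacuum is unique, the two-point function is non-degenerate, and the Virasoro modules are unitary. What we do not impose is reality of the structure constants. We make no claim about reflection positive theories or about modular invariance.

\begin{conven}
We work over $\C$. Let $\N:=\Z_{\geq 0}$, $[n]:=\{1,\dots,n\}$, and let $\D$ be the open unit disc. A {\it weight} is an element $\h=(h,\bar h)$ of $\W:=\{\h\in\R^2\mid h-\bar h\in\Z\}$. Its {\it dimension} is $|\h|:=h+\bar h$. We write $z^{\h}:=z^h\bar z^{\bar h}$, $(-1)^{\h}:=(-1)^{h-\bar h}$, and $Y(a,z)$ for $Y(a,z,\bar z)$.

A set of weights is {\it discrete} if $h$ and $\bar h$ are bounded below on it and it has finitely many elements below any dimension. A {\it series} in $y$ is a sum $\sum f_{\h}y^{\h}$ over a discrete set. A {\it graded space} is a sum $\bigoplus F_{\h}$ of finite-dimensional spaces over a discrete set. Its graded dual is $F^\vee$.
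\end{conven}

\section{Full Vertex Operator Algebras}
\label{S:voa}

We recall the definition from \cite{Mo1,Mo2} and state multiple locality in this setting.

\medskip

Let $F$ be a graded space with a bilinear map $Y(a,z)b=\sum_{\n}a_{(\n)}b\,z^{-\n-1}$ such that $a_{(\n)}b\in F_{\h+\h'-\n-1}$ for $a\in F_{\h}$, $b\in F_{\h'}$. Let $X_r$ be the set of $r$-tuples of distinct non-zero complex numbers.

We call $Y$ {\it $r$-local} if for any $a_1,\dots,a_r,b\in F$ and $u\in F^\vee$ there is a real analytic function $\mu$ on $X_r$ such that, for any permutation $\sigma$,
$$
u\big(Y(a_{\sigma 1},z_{\sigma 1})\cdots Y(a_{\sigma r},z_{\sigma r})b\big)
$$
converges absolutely to $\mu$ for $|z_{\sigma 1}|>\dots>|z_{\sigma r}|$. Thus $\mu$ is an $(r+2)$-point function with two points at $0$ and $\infty$. We call $Y$ {\it multiply local} if it is $r$-local for all $r$. A $2$-local $Y$ is {\it dual} if, moreover, $u(Y(Y(a_1,z_1-z_2)a_2,z_2)b)$ converges absolutely to $\mu$ for $|z_1-z_2|<|z_2|$.

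\begin{defi}
A {\it full VOA} of central charge $c$ is a graded space $F$ with a $2$-local and dual $Y$ and vectors $1,\nu,\bar\nu$ such that:
\begin{enumerate}
\item $Y(1,z)=\mathrm{id}$, and $Y(a,z)1$ is a power series in $z,\bar z$ with constant term $a$.
\item $Y(\nu,z)=\sum L_nz^{-n-2}$ and $Y(\bar\nu,z)=\sum\bar L_n\bar z^{-n-2}$ define commuting actions of the Virasoro algebra with central charge $c$.
\item $L_0,\bar L_0$ give the grading, and $L_{-1},\bar L_{-1}$ act on $Y(a,z)$ as $\partial_z,\partial_{\bar z}$.
\end{enumerate}
\end{defi}

Full VOAs satisfy {\it skew-symmetry}, $Y(a,z)b=e^{zL_{-1}+\bar z\bar L_{-1}}Y(b,-z)a$. Subalgebras, quotients, finite direct products, and tensor products inherit $r$-locality and duality. A symmetric bilinear form is {\it invariant} if
$$
(Y(a,z)b,b')=(-1)^{\h}z^{-2\h}\,\big(b,Y(e^{zL_1+\bar z\bar L_1}a,z^{-1})b'\big)
$$
for $a\in F_{\h}$. The radical of an invariant form is an ideal.

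We call $F$ {\it standard} if $F_0=\C 1$, there is a non-degenerate invariant form, and $F$ is a direct sum of irreducible unitary highest weight modules of the two Virasoro algebras. A standard $F$ is simple. Indeed, if an ideal contains $a\neq 0$, then invariance for $b=1$ shows that it contains a non-zero vector of weight $0$.

\section{Crossing Symmetry}
\label{S:cross}

We write the crossing equations for primary fields and show that their solutions are full VOAs.

\medskip

In sections \ref{S:cross}--\ref{S:ext} we fix $c\geq 2$ and $0<\tau\leq 1/2$.

\begin{defi}
{\it CFT data} consist of a graded space $P=\C 1\oplus P_+$, a non-degenerate symmetric form $\langle\,,\rangle$ on $P$, and a trilinear form $C$ on $P$ such that:
\begin{enumerate}
\item $1$ has weight $0$, and the weights of $P_+$ satisfy $h,\bar h\geq\tau$.
\item Different weights are orthogonal, $\langle 1,1\rangle=1$, and $C(a,1,b)=\langle a,b\rangle$.
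\item For $a_i\in P_{\h_i}$, a transposition of two arguments multiplies $C(a_1,a_2,a_3)$ by $(-1)^{\h_1+\h_2+\h_3}$.
\end{enumerate}
\end{defi}

Let $M_h$ be the irreducible Virasoro module of central charge $c$ and highest weight $h\geq 0$. It is unitary, it is a Verma module if $h>0$, and $M_0$ is the universal Virasoro vertex algebra \cite{KR}. An intertwining operator $M_{h_2}\times M_{h_3}\to M_{h_1}$ is determined by its matrix coefficient between the highest weight vectors. A non-zero one exists if all $h_i>0$, and also if one $h_i$ is $0$ and the other two are equal \cite{Li,FHL}.

Define $F(P):=\bigoplus_{\h}P_{\h}\otimes M_h\otimes M_{\bar h}$. Extend $(a,b):=(-1)^{\h}\langle a,b\rangle$ from $P_{\h}$ to $F(P)$ by making $L_n,\bar L_n$ adjoint to $L_{-n},\bar L_{-n}$. For $a\in P_{\h}$ and $b\in F(P)$ we still write $\langle a,b\rangle=(-1)^{\h}(a,b)$. Let $Y$ be the sum of tensor products of intertwining operators with
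$$
\langle a_1,Y(a_2,z)a_3\rangle=C(a_1,a_2,a_3)\,z^{\h_1-\h_2-\h_3},\qquad a_i\in P_{\h_i}.
$$
Then $Y$ satisfies i)--iii) of the definition of a full VOA, skew-symmetry, and invariance. Indeed, what has to be checked are equalities of intertwining operators, and they hold on $P$ by the conditions on $C$.

The {\it four-point series} of $a_i\in P_{\h_i}$ is
\begin{equation}
\label{E:S}
S_{1234}(y):=y^{\h_3+\h_4}\langle a_1,Y(a_2,1)Y(a_3,y)a_4\rangle
=\sum_{\h}\sum_{e}C(e,a_1,a_2)\,C(e^*,a_3,a_4)\,\cF_{\h}(y).
\end{equation}
Here $e,e^*$ run through dual bases of $P_{\h}$. The {\it conformal block} $\cF_{\h}$ depends only on the weights. It is $y^{\h}$ times a power series in $y,\bar y$ with constant term $1$. The block $\cF_0$ occurs only if $\h_1=\h_2$ and $\h_3=\h_4$.

Let $x$ be the coordinate on $\C\setminus\{0,1\}$. The six {\it charts} are $x$ and $x/(x-1)$ at $0$, $1-x$ and $(x-1)/x$ at $1$, and $1/x$ and $1/(1-x)$ at $\infty$. A function on $\C\setminus\{0,1\}$ is {\it admissible} if it is real analytic and, in each chart $y$, is the sum of an absolutely convergent series for $0<|y|<1$. The series is unique. The admissible functions form an algebra that contains $x^{\h}$ and $(1-x)^{\h}$. Let $\Omega:=\D\cup\{\operatorname{Re}x<1/2\}$. This is the union of the unit discs of the two charts at $0$, and it is simply connected.

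Let $G(z_1,\dots,z_4)$ be a M\"obius covariant function of weights $\h_1,\dots,\h_4$. For an ordering $ijkl$ of $1234$, let $g_{ijkl}(y)$ be the limit of $y^{\h_k+\h_l}z_i^{2\h_i}G$ for $z_i\to\infty$ and $(z_j,z_k,z_l)=(1,y,0)$. We call these $24$ functions a {\it system}. Any one of them can be prescribed, and the others follow from the rules
\begin{align}
\label{E:R1}
g_{ijlk}(y)&=(-1)^{\h_k+\h_l}(1-y)^{\h_i-\h_j}\,g_{ijkl}\big(y/(y-1)\big),\\
\label{E:R2}
g_{lkji}(y)&=(-1)^{\h_1+\dots+\h_4}\,g_{ijkl}(y),\\
\label{E:R3}
g_{ikjl}(y)&=y^{\h_i+\h_l}\,g_{ijkl}(1/y).
\end{align}
The rules \eqref{E:R1} and \eqref{E:R2} make sense for series. They connect the eight orderings with the same {\it channel} $ij|kl$. The functions of the two other channels are, up to monomials in $y$ and $1-y$, the function $g_{ijkl}$ written in the charts at $1$ and $\infty$.

A quadruple $a_1,\dots,a_4$ is {\it crossing symmetric} if its $24$ series $S_{ijkl}$ are the expansions at $0$ of a system of admissible functions.

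\begin{prop}
\label{P:cross}
\begin{enumerate}
\item
A family of series $\sum_{\h}p_{\h}(a_1,\dots,a_4)\cF_{\h}$ satisfies \eqref{E:R1} and \eqref{E:R2} iff
\begin{equation}
\label{E:p}
p_{\h}(a_1,a_2,a_3,a_4)=(-1)^{\h+\h_3+\h_4}\,p_{\h}(a_1,a_2,a_4,a_3)=p_{\h}(a_3,a_4,a_1,a_2).
\end{equation}
In particular, the series \eqref{E:S} do.
\item
We have $\cF_0=f(y)\tilde f(\bar y)$ where $f,\tilde f$ are holomorphic on $\Omega$.
\item
If all homogeneous quadruples in $P_+$ are crossing symmetric then $F(P)$ is a standard full VOA.
\end{enumerate}
\end{prop}

\begin{proof}
i)\: Skew-symmetry for $Y(a_3,y)a_4$ gives \eqref{E:R1} for $S$. Invariance, applied to $a_2$ and $a_3$, gives \eqref{E:R2}. Both arguments apply to each intermediate module separately, and every block occurs for suitable data. Hence the two rules carry $\cF_{\h}$ to the block of the new ordering, multiplied by $(-1)^{\h+\h_3+\h_4}$ and $(-1)^{\h_1+\dots+\h_4}$, respectively. Since the blocks are triangular, we may compare their coefficients. The two resulting conditions are equivalent to \eqref{E:p}.

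ii)\: Apply the normalized intertwining operator $M_h\times M_h\to M_0$ to the highest weight vectors and let $\psi_m(h)$ be the component of level $m$. By invariance, the $m$-th coefficient of $f$ is $\pm(\psi_m(h_1),\psi_m(h_3))$.

Let $\pi_{\pm\alpha}$ be the Fock modules of a free boson with $\alpha^2=2h$. Let $M'$ be the irreducible vacuum module of central charge $c-1$. It is unitary since $c\geq 2$. The highest weight vector of $\pi_{\pm\alpha}\otimes M'$ generates $M_h$, and that of $\pi_0\otimes M'$ generates $M_0$. By uniqueness of intertwining operators, $\psi_m(h)$ is the orthogonal projection to $M_0$ of the level $m$ component of $\exp(\alpha\sum_{k>0}J_{-k}/k)1$, where $J_k$ are the modes of the boson. So $\|\psi_m(h)\|^2$ is at most the $m$-th coefficient of $(1-y)^{-2h}$. By the Cauchy--Schwarz inequality, $f$ converges on $\D$. By i) we have $f(y)=f(y/(y-1))$, so $f$ extends to $\Omega$. The same holds for $\tilde f$.

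iii)\: Quadruples containing $1$ are crossing symmetric. Indeed, each channel has an ordering with $1$ in the second place, and its series is $C(a_i,a_k,a_l)y^{\h_i}$. These series belong to the system of the covariant three-point function with constant $C$.

Let $a_i\in P_{\h_i}$ and $u=\langle a_1,\cdot\,\rangle$. The two products of $Y(a_2,z_2)$ and $Y(a_3,z_3)$, applied to $a_4$, are given by $S_{1234}$ and $S_{1324}$. By skew-symmetry and $L_1a_1=\bar L_1a_1=0$, the iterate equals $\langle a_1,Y(a_4,-z_3)Y(a_2,z_2-z_3)a_3\rangle$, which is given by $S_{1423}$. So all three converge to $\lim z_1^{2\h_1}G(z_1,z_2,z_3,0)$ in their domains.

For general vectors we use the Ward identities \cite{BPZ}, that is, the Jacobi identity for $Y(\nu,z)$ and an intertwining operator. If one of the four vectors is $L_{-m}b$ with $m>0$, they express the series through series of smaller total level by means of differential operators with coefficients in $\C[z_2^{\pm1},z_3^{\pm1},(z_2-z_3)^{-1}]$. The operators are the same for the two products and the iterate, their coefficients being expanded in the respective domain. They preserve absolute convergence and real analyticity. The same applies to $\bar L_{-m}$. By induction on the level, $Y$ is $2$-local and dual.
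\end{proof}

A statement similar to iii) is proven in \cite[section 4]{Mo1}.

\section{Interpolation}
\label{S:int}

We construct admissible functions that have a prescribed expansion at $0$, up to heavy terms, and vanish to high order at $1$ and $\infty$.

\medskip

Let $\Sigma$ be the semigroup of weights with $h,\bar h\in\{0\}\cup[\tau,\infty)$. If a series is supported in $\Sigma$, then its terms with $\bar h=0$ form a power series in $y$ and its terms with $h=0$ form a power series in $\bar y$. We call these two its {\it edges}. They have to be matched exactly, because a primary field with $\bar h=0$ would be a new current. A series is {\it $\Lambda$-heavy} if all its weights satisfy $h,\bar h\geq\tau$ and $|\h|>\Lambda$. It has {\it order} $\geq m$ if all its weights satisfy $h,\bar h\geq m$.

The unit discs of the six charts cover all points except $e^{\pm\pi i/3}$. We regard $x,\bar x$ as independent and fix a small neighbourhood $U\subset\C^2$ of these two points, on which $|x|$ and $|1-x|$ are holomorphic and close to $1$. Let $\cR$ be the algebra of admissible functions that are holomorphic and bounded on $U$ and whose six expansions are supported in $\Sigma$. Taking the terms with $\bar h=0$ at $0$ commutes with the change of chart. So it defines an algebra morphism $E:\cR\to\cO(\Omega)$.

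For $0<s<1$, let $\|g\|_s$ be the maximum of $\sum|g_{\h}|s^{|\h|}$ over the two charts at $0$. Let $\|g\|'_s$ be the maximum of this sum over the four other charts and of $\sup_U|g|$. Both norms are submultiplicative, and on $\cR$ they increase with $s$.

Define
$$
(\xi_0,\xi_1,\xi_\infty):=\frac{(|x|,\,|1-x|,\,1)}{1+|x|+|1-x|}.
$$
In a chart $y$ at $p$, put $w:=|y|$ and $v:=(1-y)^{1/2}(1-\bar y)^{1/2}$. Then $\xi_p=w/(1+w+v)$, and the other two functions are $v/(1+w+v)$ and $1/(1+w+v)$. We regard $(y,\bar y,w)$ as independent variables in $\D^3$. There $v$ and $1+w+v$ have positive real part. Hence $\xi_p$ is holomorphic on $\D^3$, and the other two functions are holomorphic with values in $\C\setminus(-\infty,0]$. Any holomorphic function on $\D^3$ gives an absolutely convergent series supported in $\Sigma$.

\begin{prop}
\label{P:blocks}
\begin{enumerate}
\item
For $m\in\N$, the function $\chi_m:=(4\xi_1\xi_\infty)^{2m}\in\cR$ has order $\geq m$ at $1$ and $\infty$. At $0$ it is $1$ plus terms of dimension $\geq 1$, and $E(\chi_m)$ has no zeros on $\Omega$.
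\item
Let $\rho\in\cO(\Omega)$ with $\rho(0)=0$. There is a sequence of functions $Z\in\cR$ that, in both charts at $0$, are holomorphic on $\D^3$, are divisible by $y$, and converge locally uniformly to $\rho(x)$.
\item
There are $\eta_d\in\cR$, $d\geq 1$, with $E(\eta_d)=1$ such that for any $s$ there is $K\geq 1$ with
$$
\|\eta_d\|_s\leq K^d,\qquad\|\eta_d\|'_s\leq(K/d)^d.
$$
\end{enumerate}
\end{prop}

\begin{proof}
i)\: This follows from the formulas above.

ii)\: By Runge's theorem, $\rho$ is a locally uniform limit on $\Omega$ of polynomials $p$ with $p(0)=0$. For given $p$, the constant $1$ is a locally uniform limit on $\C\setminus(-\infty,0]$ of polynomials $q(t)$ divisible by $t^{2\deg p}$. Take $Z:=p(x)q(\xi_\infty)$. The second factor compensates the pole of the first at $\infty$.

iii)\: The Hermite interpolation polynomial
$$
H_d(t):=(1-t)^d\sum_{k<d}\binom{d-1+k}{k}t^k
$$
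is $1$ modulo $t^d$, and its binomial coefficients add up to at most $4^d$. Let $\eta_d:=H_d(\xi_0^{1/d})$. This is $1$ plus a combination of powers $\xi_0^{t}$ with $t\geq 1$. Hence $\eta_d\in\cR$ and $E(\eta_d)=1$.

In the charts at $0$ we have $\xi_0^{1/d}=w^{1/d}\exp(-d^{-1}\log(1+w+v))$, so $\|\xi_0^{1/d}\|_s$ is bounded in $d$. In the other charts and on $U$, the function $\log\xi_0$ is holomorphic, so $\|1-\xi_0^{1/d}\|'_s=O(1/d)$. Both estimates follow.
\end{proof}

\begin{lem}
Let $R\in\cO(\Omega)$ with $R(0)=0$ and let $m\in\N$. There is $g\in\cR$ with $E(g)=R$ that has order $\geq m$ at $1$ and $\infty$ and whose weights at $0$ satisfy $h\geq 1$.
\end{lem}

\begin{proof}
Let $\rho:\Omega\to\D$ be biholomorphic with $\rho(0)=0$, and let $s_j:=j/(j+1)$. Choose increasing sequences $a_j<b_j<b_j'<1$ such that $|\rho|<a_j$ on the closed discs $|y|\leq s_{j+1}$ of both charts at $0$. Put $\Omega_j:=\{|\rho|\leq b_j'\}$.

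We claim that for each $j\geq 1$ there is a constant $K_j>0$ with the following property. For any $R\in x^j\cO(\Omega)$ and $\delta>0$ there is $g\in\cR$, of order $\geq m+j$ at $1$ and $\infty$ and with $h\geq j$ at $0$, such that $R-E(g)\in x^{j+1}\cO(\Omega)$ and
\begin{equation}
\label{E:claim}
\|g\|_{s_j},\ \|g\|'_{s_j}\;\leq\;K_j\sup_{\Omega_j}|R|,\qquad\sup_{\Omega_{j+1}}|R-E(g)|<\delta.
\end{equation}

Take $Z$ from Proposition \ref{P:blocks}\,ii), so close to $\rho$ that $|Z|\leq a_j$ on the polydisc of radius $s_{j+1}$ in both charts at $0$. By Rouch\'e's theorem we may also assume that $\zeta:=E(Z)$ maps a neighbourhood $V$ of $\Omega_{j+1}$ biholomorphically onto a disc with centre $\zeta(0)=0$, and that $\{|\zeta|\leq b_j\}\cap V\subset\Omega_j$. Let $\chi:=\chi_{m+j}$. These choices do not depend on $R$ and $\delta$.

On $V$ we expand $R/E(\chi)=\sum_{k\geq j}c_k\zeta^k$. Cauchy's estimates give constants $K',B$, independent of $R$ and $k$, with
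$$
|c_k|\leq K'b_j^{-k}\sup_{\Omega_j}|R|,\qquad\|Z^k\|_{s_j}\leq K'a_j^k,\qquad\|Z^k\|'_{s_j}\leq B^k.
$$
Let $K$ be as in Proposition \ref{P:blocks}\,iii) for $s=s_j$. Choose $\epsilon>0$ with $K^\epsilon a_j<b_j$, put $d_k:=\lceil\epsilon k\rceil$, and define
$$
g:=\chi\sum_{k=j}^{l}c_kZ^k\eta_{d_k}.
$$
The sums $\sum_k(a_j/b_j)^kK^{d_k}$ and $\sum_k(B/b_j)^k(K/d_k)^{d_k}$ are finite. This gives the first part of \eqref{E:claim}, with $K_j$ independent of $l$. We have $E(g)=E(\chi)\sum_{k\leq l}c_k\zeta^k$, which gives the second part for large $l$. The other properties of $g$ follow from those of its factors. The claim is proven.

Now put $R_1:=R$. Apply the claim to $R_j$ with $\delta=2^{-j-1}/K_{j+1}$, call the result $g_j$, and put $R_{j+1}:=R_j-E(g_j)$. For $j\geq 2$, both norms of $g_j$ at radius $s_j$ are at most $2^{-j}$. So $g:=\sum g_j$ converges in all norms. Its six expansions have discrete support because those of $g_j$ start in dimension $\geq j$. It is real analytic because the six discs and $U$ cover $\C\setminus\{0,1\}$. Finally, $E(g)=R$ since $R_j\in x^j\cO(\Omega)$.
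\end{proof}

\begin{intlem}
Let $f$ be a series in $x$, supported in $\Sigma$, whose edges are Taylor series of holomorphic functions on $\Omega$. For any $\Lambda>0$ and $m\in\N$ there is an admissible function $g$ of order $\geq m$ at $1$ and $\infty$ such that $g-f$ is $\Lambda$-heavy at $0$.
\end{intlem}

\begin{proof}
We subtract from $f$ the expansions of finitely many admissible functions of order $\geq m$ at $1$ and $\infty$. A multiple of $\chi_m$ removes the constant term. The Lemma then removes one edge without changing the other. The Lemma with $x$ and $\bar x$ interchanged removes the second edge. Now all weights satisfy $h,\bar h\geq\tau$.

Let $\Delta$ be the lowest dimension that is left. Each of the finitely many terms $x^{\h}$ with $|\h|<\Delta+1$ is removed by a multiple of $x^{\h}\chi_{m'}$ with $m'\geq m+|\h|$. This creates only terms with $h,\bar h\geq\tau$ of dimension $\geq\Delta+1$. After finitely many rounds the remainder is $\Lambda$-heavy.
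\end{proof}

\section{Extension and Non-Convergence}
\label{S:ext}

We prove that any CFT data are contained in a full VOA and that this VOA need not be $3$-local.

\medskip

An {\it extension} of CFT data $P$ is given by CFT data on an orthogonal graded sum $P\oplus N$ whose two forms restrict to those of $P$. It is {\it $\Lambda$-heavy} if all weights of $N$ have dimension $>\Lambda$.

Let $0\leq\Lambda_0<\Lambda$. Let $Q_0\subset Q$ be the finite-dimensional subspaces of $P_+$ spanned by the vectors of dimension $\leq\Lambda_0$, resp., $\leq\Lambda$. Assume that the homogeneous quadruples in $Q_0$ are crossing symmetric. A {\it completion} is a multilinear family of admissible functions $g(a_1,\dots,a_4)$, $a_i\in Q$, that satisfies \eqref{E:R1}--\eqref{E:R3} and for which $g-S$ is $\Lambda$-heavy at $0$ and vanishes on $Q_0^{\otimes 4}$.

\begin{prop}
\label{P:step}
\begin{enumerate}
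\item Completions exist.
\item For any completion $g$ there is a $\Lambda$-heavy extension of $P$ whose four-point series on $Q$ are the expansions of $g$.
\end{enumerate}
\end{prop}

\begin{proof}
i)\: Choose a homogeneous basis of $Q$ and consider its quadruples up to order. For quadruples in $Q_0$ we keep the given system. For any other quadruple we choose an ordering $ijkl$ in each of the three channels. By \eqref{E:S} and Proposition \ref{P:cross}\,ii), the Interpolation Lemma applies to $S_{ijkl}$. We take the resulting function as the member $g_{ijkl}$ of a system. If $m$ is large, then the members of this system in the two other channels are $\Lambda$-heavy at $0$.

Add the three systems. The rules \eqref{E:R1} and \eqref{E:R2} preserve heavy series and hold for $S$. So $g-S$ is $\Lambda$-heavy for all $24$ orderings. If some of the $a_i$ coincide, we average over the permutations that fix the quadruple. Then we extend multilinearly.

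ii)\: By triangularity, $g-S=\sum_{\h}p_{\h}\cF_{\h}$, where $\h$ runs through a discrete set of weights with $h,\bar h\geq\tau$ and $|\h|>\Lambda$. By Proposition \ref{P:cross}\,i), the $p_{\h}$ satisfy \eqref{E:p}. In particular, $p_{\h}$ is a symmetric bilinear form on $Q\otimes Q$. Let $N_{\h}$ be the quotient of $Q\otimes Q$ by its radical, placed in weight $\h$, with the induced form.

Let $\pi:P\to Q$ be the graded projection. For $e\in N_{\h}$ and $a,b\in P$ define
$$
C(e,a,b):=p_{\h}(e,\pi a\otimes\pi b).
$$
By \eqref{E:p} this has the required symmetry in $a,b$. Put $C(e,1,e'):=\langle e,e'\rangle$. Let $C$ vanish if two arguments lie in $N$ and the third in $P_+\oplus N$, and extend it by the sign rule. Then the contribution of $N_{\h}$ to \eqref{E:S} is $p_{\h}\cF_{\h}$.
\end{proof}

\begin{extthm}
Let $P$ be any CFT data and $\Lambda>0$. Then $P$ has a $\Lambda$-heavy extension $P'$ such that $F(P')$ is a standard full VOA of central charge $c$. Its chiral and anti-chiral algebras are the Virasoro algebra $M_0$.
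\end{extthm}

\begin{proof}
Choose $0=\Lambda_0<\Lambda\leq\Lambda_1<\Lambda_2<\dots$ tending to infinity. In step $j\geq 0$ we apply Proposition \ref{P:step} to the pair $\Lambda_j<\Lambda_{j+1}$. This adds only vectors of dimension $>\Lambda_{j+1}$. It makes all quadruples of dimensions $\leq\Lambda_{j+1}$ crossing symmetric, and later steps do not change their series. So the union $P'$ is a graded space and Proposition \ref{P:cross}\,iii) applies. The last statement holds because $h,\bar h\geq\tau$ on $P'_+$.
\end{proof}

Let $\mathrm{pr}_\Delta$ be the projection to the vectors of dimension $\Delta$.

\begin{divthm}
Let $0\neq\phi\in P_+$ have weight $(h,h)$. The extension $P'$ can be chosen such that the terms of the sum
\begin{equation}
\label{E:five}
\sum_\Delta\big\langle\phi,\,Y(\phi,z_1)\,\mathrm{pr}_\Delta\,Y(\phi,z_2)Y(\phi,z_3)\phi\big\rangle
\end{equation}
are unbounded at every point with $|z_1|>|z_2|>|z_3|>0$. In particular, $F(P')$ is not $3$-local.
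\end{divthm}

Each term of \eqref{E:five} is a convergent four-point series. So the five-point function does not exist even as an iterated sum.

\begin{proof}
Exhaust the domain by compact sets $D_0\subset D_1\subset\cdots$. We modify step $j$ of the last proof. Choose an integer $k>\max(\Lambda_j,\Lambda,h)$ and put $\Lambda_{j+1}:=2k$. Choose a linear form $\lambda$ on the present data, supported in weight $(h,h)$, with $\lambda(\phi)=1$. Adjoin two vectors $e,e'$ of weight $(k,k)$ with
$$
\langle e,e\rangle=\langle e',e'\rangle=0,\qquad\langle e,e'\rangle=1,\qquad C(e,a,b)=\lambda(a)\lambda(b)
$$
for old vectors $a,b$. All other new values of $C$ are zero, apart from those prescribed by the axioms. Since $C(e',a,b)=0$, the series \eqref{E:S} of old vectors do not change.

Choose a completion $g$ and a homogeneous basis of $Q$ that consists of $e,e'$ and of old vectors including $\phi$. The function
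$$
G_0:=(\xi_0\xi_1\xi_\infty)^m\prod_{i=2}^4|w_1-w_i|^{-4k/3}\prod_{2\leq i<l\leq 4}|w_i-w_l|^{2k/3-2h},
$$
with the $\xi_p$ evaluated at the cross-ratio of $w_1,\dots,w_4$, is positive. It is covariant with the weights of $(e',\phi,\phi,\phi)$ and symmetric in the last three points. For large $m$, all members of its system are $\Lambda_{j+1}$-heavy. So we may add $tG_0$, $t>0$, to $g$ on this one basis quadruple and obtain another completion. We use it in step $j$.

Consider the term $\Delta=2k$ of \eqref{E:five}. On vectors of dimension $2k$, the linear form $\langle\phi,Y(\phi,z_1)\,\cdot\,\rangle$ is the pairing with $|z_1|^{-2k}e'+b(z_1)$. Here $b(z_1)$ lies in the Virasoro submodule generated by the old vectors of dimension $\leq 2k$. By the Ward identities, the contribution of $b(z_1)$ is a continuous function that depends neither on $t$ nor on the later steps. The contribution of $e'$ is such a function plus $t$ times a positive continuous function. For large $t$, the term therefore has absolute value $\geq j$ on $D_j$.
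\end{proof}

\section{Higher Locality}
\label{S:hier}

We prove that $r$-locality does not imply $(r+1)$-locality for any $r\geq 2$.

\medskip

Let $n:=r+3$. We use three multiply local full VOAs with invariant forms.

The first is $\Vir_c$, the tensor product of the universal Virasoro vertex algebra of central charge $c$ with its anti-holomorphic copy.

The second is the Lee--Yang model $\LY$ of central charge $-22/5$. It is the sum of the vacuum module and of an irreducible module with highest weight vector $\varphi$ of weight $(-1/5,-1/5)$. We normalize $(\varphi,\varphi)=1$, and we have $(\varphi,Y(\varphi,1)\varphi)\neq 0$. This is the diagonal theory of Huang and Kong \cite[section 3]{HK} for the Virasoro minimal model $(2,5)$. Its correlation functions are finite sums of products of chiral and anti-chiral ones, whose convergence and analyticity are proven in \cite{Hu}.

The third is the algebra $\bigoplus_{\alpha\in\Gamma}\pi_\alpha\otimes\pi_\alpha$ of a Euclidean lattice $\Gamma$. It is the part without winding of a torus algebra \cite{KO,Mo1}. Its central charge is the rank of $\Gamma$. Its primary vectors $e^\alpha$ have weight $(\alpha^2/2,\alpha^2/2)$, and their correlation functions are $\prod_{i<j}|z_i-z_j|^{2\alpha_i\cdot\alpha_j}$ if $\sum\alpha_i=0$.

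For $k\geq 1$, let $\alpha_1,\dots,\alpha_n\in\R^{n-1}$ be the vertices of a regular simplex with centre $0$ and $\alpha_i^2/2=2+k/5$. Let $H^k$ be the algebra of the lattice that they span. Define
$$
V^k:=(\LY^{\otimes k})^{S_k}\otimes H^k\otimes\Vir_{22k/5-n+1},\qquad\phi_i^k:=\varphi^{\otimes k}\otimes e^{\alpha_i}\otimes 1.
$$
Then $V^k$ has central charge $0$, and $\phi_i^k$ is primary of weight $(2,2)$.

For $I\subset[n]$, let $V^k_I$ be the subspace of momentum $\alpha_I:=\sum_{i\in I}\alpha_i$. We have $\alpha_I^2/2=(2+k/5)\kappa_{|I|}$ with $\kappa_s:=s(n-s)/(n-1)$. If $2\leq s\leq n-2$ then $\kappa_s\geq 3/2$. Hence
\begin{equation}
\label{E:bound}
h,\bar h\;\geq\;3+k/10\qquad\text{on $V^k_I$ for $2\leq|I|\leq n-2$.}
\end{equation}

Put $z_n:=0$ and $\Pi:=\prod_{2\leq i<j\leq n}|z_i-z_j|^{-4/(n-1)}$. Then
\begin{equation}
\label{E:W}
\big(\phi_1^k,Y(\phi_2^k,z_2)\cdots Y(\phi_{n-1}^k,z_{n-1})\phi_n^k\big)=\Pi^2W^k,
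\end{equation}
where $W:=\Pi^{1/5}(\varphi,Y(\varphi,z_2)\cdots Y(\varphi,z_{n-1})\varphi)$ is real analytic on $X_{r+1}$. The function $W$ is homogeneous of degree $0$, so it is a series in the ratios $z_{j+1}/z_j$, $2\leq j\leq n-2$. Both exponents of the $j$-th ratio are at least $(\kappa_{n-j}-1)/5>0$. The lowest term, in which all intermediate states are $\varphi$, is not zero. Fix a point $z^0\in X_{r+1}$ with $W(z^0)\neq 0$ and put $\lambda:=1/W(z^0)$.

Let $B_\emptyset$ and $B_{\{i\}}$ be the Virasoro submodules of $\prod_kV^k$ generated by $1=(1)_k$ and $\phi_i:=(\phi_i^k)_k$. For $|I|\geq 2$ let $B_I:=\bigoplus_kV^k_I$. Let $B$ be the external direct sum of all $B_I$. We multiply $B_I$ and $B_J$ componentwise into $B_{I\cup J}$ if $I\cap J=\emptyset$, and by zero otherwise.

These products are well-defined. Elements of $B_\emptyset$ act on all $V^k$ by the same expressions in the $L_m,\bar L_m$. Together with skew-symmetry this settles the case that $I$ or $J$ is empty. If $|I|\geq 2$ or $|J|\geq 2$, then one factor has finitely many components. If $|I|=|J|=1$, then $a_{(\n)}b$ has finitely many components by \eqref{E:bound}.

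For $a\in B_I$ and $b\in B_{[n]\setminus I}$ define
$$
(a,b):=\sum_k\lambda^k(a^k,b^k),
$$
and let all other pairs of summands be orthogonal. The sum is finite because $I$ or its complement has at least two elements. The form is invariant, since it is so for each $k$. Let $A=\bigoplus A_I$ be the quotient of $B$ by its radical, and let $A_+$ be the sum of its weight spaces of positive dimension.

\begin{prop}
\label{P:A}
\begin{enumerate}
\item
$A$ is an $r$-local full VOA of central charge $0$.
\item
Its weights satisfy $h,\bar h\in\{0\}\cup[2,\infty)$ and $5(n-1)h\in\Z$. We have $\tr_Aq^{L_0+\bar L_0}<\infty$ for $0<q<1$.
\item
We have $A=\C 1\oplus\C\omega\oplus A_+$ with $\omega\in A_{[n]}$ of weight $0$ and $(1,\omega)=1$. The map $\varepsilon:=(\omega,\cdot\,)$ is a morphism onto the trivial algebra $\C$.
\end{enumerate}
\end{prop}

\begin{proof}
For $|I|\leq n-2$, the space $B_I$ is a graded space with weights as in ii). This follows from \eqref{E:bound} or from its being a highest weight module. For $|I|\geq n-1$, the space $A_I$ is the graded dual of $A_{[n]\setminus I}$. So $A$ is a graded space with weights as in ii).

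i)\: Let $a_i\in B_{I_i}$, $0\leq i\leq r$, be homogeneous, with disjoint $I_i$ and union $I$. Let $u$ be a linear form on one weight space of $B_I$. If some $|I_i|\geq 2$, then all products of the $a_i$ are supported in a fixed finite set of indices $k$. Otherwise $|I|\leq r+1=n-2$. Then the weight space is finite-dimensional, so it embeds into a finite product of the $V^k$. In both cases, the values of $u$ on products of the $a_i$ are matrix coefficients of a finite product of the $V^k$. This gives $r$-locality, and also $2$-locality and duality because $r\geq 2$. The other axioms hold componentwise.

ii)\: The trace on $(\LY^{\otimes k})^{S_k}$ is at most $q^{-2k/5}\prod_d(1-q^{d+2/5})^{-1}$, where $d$ runs through the dimensions $>-2/5$ of $\LY$ with multiplicity. The product converges. Hence the trace on $V^k_I$ is $O(q^{k/5})$ for $2\leq|I|\leq n-2$. The other $A_I$ are highest weight modules or their duals.

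iii)\: The vector $1$ pairs non-trivially with the vacuum of $V^1\subset B_{[n]}$. So $A_\emptyset$ and $A_{[n]}$ each have a one-dimensional space of weight $0$, and the other $A_I$ have none. The kernel of $\varepsilon$ is the sum of the $A_I$ with $I\neq\emptyset$ and of $A_\emptyset\cap A_+$. This is an ideal because the central charge is $0$.
\end{proof}

The algebra $A$ is not simple. We repair this by passing to symmetric powers. Let $\fm:=\ker\varepsilon$. On the symmetric algebra $\Sym\fm$ define
\begin{align}
\label{E:symY}
Y(a_1\cdots a_l,z)\,b_1\cdots b_m&:=\sum_M\prod_{(i,j)\in M}Y(a_i,z)b_j\;\prod_{i}Y(a_i,z)1\;\prod_{j}b_j,\\
\label{E:symform}
(a_1\cdots a_l,\,b_1\cdots b_m)&:=\sum_M\prod_{(i,j)\in M}(a_i,b_j)\;\prod_{i}(a_i,1)\;\prod_{j}(1,b_j).
\end{align}
Here $M$ runs through the partial matchings between $[l]$ and $[m]$, and the last two products run through the unmatched $i$ and $j$.

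\begin{prop}
\label{P:sym}
The form \eqref{E:symform} is invariant. The quotient of $\Sym\fm$ by its radical is an $r$-local full VOA $\tilde F$ of central charge $0$. As a graded space, $\tilde F=\Sym A_+$.
\end{prop}

\begin{proof}
Map $a_1\cdots a_l$ to the sum, over all ways of placing $a_1,\dots,a_l$ in distinct factors of $A^{\otimes N}$, with $1$ in the remaining factors. This map $\Sym\fm\to A^{\otimes N}$ carries \eqref{E:symY} to the product of $A^{\otimes N}$, and $\nu,\bar\nu$ to its conformal vectors. It is injective in degrees $\leq N$.

The form $\varepsilon(a)\varepsilon(b)+(a,b)/N$ on $A$ is invariant, hence so is its $N$-th tensor power. Pull the latter back to $\Sym\fm$. Since $(1,1)=0$ in $A$, we obtain \eqref{E:symform} with the term of $M$ multiplied by $N(N-1)\cdots(N-p+1)/N^p$, where $p=l+m-|M|$. Letting $N\to\infty$ shows that \eqref{E:symform} is invariant.

We have $(\omega,1)=1$ and $(\omega,\fm)=0$. So $(\omega-1)\Sym\fm$ lies in the radical. On $\Sym A_+$ only perfect matchings contribute, so the form is non-degenerate there. Hence $\tilde F=\Sym A_+$.

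The products of finitely many given vectors have degree $\leq N$ for some $N$. Thus their matrix coefficients in $\tilde F$ are matrix coefficients of $A^{\otimes N}$. So $\tilde F$ inherits the axioms and $r$-locality from $A$.
\end{proof}

\begin{hierthm}
For any $r\geq 2$ and $c>1$ there is a standard full VOA $F$ of central charge $c$ that is $r$-local but not $(r+1)$-local. Its weights are rational with bounded denominator, and $\tr_Fq^{L_0+\bar L_0}<\infty$ for $0<q<1$.
\end{hierthm}

\begin{proof}
Let $F:=\tilde F\otimes\Vir_c$. By Propositions \ref{P:A} and \ref{P:sym}, it is $r$-local, has a non-degenerate invariant form and $F_0=\C 1$, and has the stated weights and trace.

All weights satisfy $h,\bar h\in\{0\}\cup[2,\infty)$. So $L_{-1}$ kills the vectors with $h=0$, and $\bar L_{-1}$ kills those with $\bar h=0$. Since $c>1$, every highest weight vector therefore generates an irreducible unitary module \cite{KR}. Let $F'$ be the sum of these modules. Assume that $F'$ contains all vectors of dimension $<|\h|$. Let $D\subset F_{\h}$ be spanned by the images of the $L_{-m},\bar L_{-m}$ with $m>0$. Then $D$ consists of descendants in the semisimple module $F'$, so it contains no highest weight vector. Its orthogonal complement in $F_{\h}$ is the space of highest weight vectors. Hence $F_{\h}=D\oplus D^\perp\subset F'$. By induction $F=F'$, so $F$ is standard.

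Consider the series $(\phi_1,Y(\phi_2,z_2)\cdots Y(\phi_{n-1},z_{n-1})\phi_n)$ in $F$. It involves $r+1$ vertex operators. By \eqref{E:symY}, the second argument is a sum over the partitions of $\{2,\dots,n\}$, with one factor in $A_I$ for each block $I$. By \eqref{E:symform}, only the partition with one block pairs with $\phi_1$. So the series is the same as in $A$. By \eqref{E:W} it equals $\Pi^2\sum_{k\geq 1}\lambda^kW^k$.

The exponents of $W$ are positive. So for small ratios $z_{j+1}/z_j$ the series converges absolutely to $\Pi^2\lambda W/(1-\lambda W)$. Suppose that this sum extends to a real analytic function $\mu$ on $X_{r+1}$. Since $X_{r+1}$ is connected, $(1-\lambda W)\mu=\Pi^2\lambda W$ holds everywhere. At $z^0$ this reads $0=\Pi(z^0)^2$, which is false.
\end{proof}

Thus the hypothesis fails in two different ways. In section \ref{S:ext} the iterated OPE converges nowhere. Here it converges near the boundary of the configuration space, but its continuation is singular at a configuration of distinct points.

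\end{document}
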